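\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fil}{\operatorname{fill}}
\newcommand{\lift}{\operatorname{lift}}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\charge}{\operatorname{charge}}
\newcommand{\hgt}{\operatorname{height}}
\newcommand{\QBG}{\mathrm{QBG}(W)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}

\begin{document}
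\title{On the Filling Map, the Charge, and the Combinatorial $R$-Matrix for Column Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We invert the filling map from the quantum alcove model to a tensor product of single-column Kirillov-Reshetikhin crystals by one greedy pass, in every untwisted affine type and for every order of the factors. We also prove that quantum Yang-Baxter moves give the combinatorial $R$-matrix with no perfectness assumption. In types $B$, $C$ and $D$, spin columns included, we deduce a charge formula for the energy function and an explicit rule for the $R$-matrix on tableaux.
\end{abstract}

\section{Introduction}

Tensor products of single-column \emph{Kirillov-Reshetikhin (KR) crystals} are described in all untwisted affine types by the \emph{quantum alcove model} \cite{LL1,LNS2}, whose objects are paths in the quantum Bruhat graph. In classical types they are also described by sequences of Kashiwara-Nakashima (KN) columns. A \emph{filling map} leads from the first model to the second. It was inverted by Lenart in types $A$ and $C$ \cite{Len}, and by Lenart and Schultze in types $B$ and $D$ \cite{LS}; the full version of the latter work is joint with Briggs \cite{BLS}. These inverses require the column heights to decrease weakly. They reorder the columns first, and then build the path by a type-specific rule.

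The purpose of the bijection, as set out in \cite{LS}, is to bring the energy function and the combinatorial $R$-matrix to tableaux. For the energy, one wants a \emph{charge} statistic that is read off the columns without rebuilding the path. It is known in types $A$ and $C$ \cite{NY,Len,LSchi}, and a conjectural construction in types $B$ and $D$ is discussed in \cite[Section 9]{Len}. For the $R$-matrix there are two obstacles. First, exchanging factors destroys the decreasing order. Second, the quantum alcove model lacks some $0$-arrows, so the fact that the \emph{quantum Yang-Baxter moves} of \cite{LL2} commute with its operators identifies them with the $R$-matrix only when the remaining graph is connected. This holds for perfect factors, but $B^{n,1}$ in type $B_n$, and $B^{k,1}$ with $k<n$ in type $C_n$, are not perfect.

In this paper we remove these restrictions and carry out both translations.
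\begin{enumerate}
\item We invert the filling map in all untwisted types, for all nodes and all orders of the factors (Theorem~\ref{inverse}). The algorithm needs no reordering and never tests an edge of the quantum Bruhat graph. In types $B$, $C$, $D$ it is a rule about integer flows on a circle (Corollary~\ref{greedyflow}).
\item Every sequence of quantum Yang-Baxter moves gives the combinatorial $R$-matrix, whether or not the factors are perfect (Theorem~\ref{YB}).
\item We express the energy in terms of fillings for any order of the factors (Corollary~\ref{energy}). For decreasing heights we obtain a charge in types $B$ and $D$, defined by descents and arm lengths (Theorem~\ref{chargethm}).
\item We give the $R$-matrix on every element of $B^{k,1}\otimes B^{l,1}$, for all $k,l$, in types $B$, $C$, $D$ (Theorem~\ref{Rthm}). For type $A$ see \cite{NY}; for classical highest weight elements of $B^{r,s}\otimes B^{1,l}$ in types $B$ and $D$ see \cite{OS}.
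\end{enumerate}

The use of increasing paths in Section~\ref{uniform} comes from \cite[Section 6]{LNS2}, which treats a single dominant weight. Our flows extend the type $A$ formula for minimal degrees, see \cite{GGG}. Their parity condition is modeled on the ``blocked off'' condition of \cite{LS} and on Proctor's criterion for the Bruhat order of type $D$ \cite{Pro}. The same minimal degrees are determined, in a different form, by Ishii's tableau criterion for the semi-infinite Bruhat order \cite{Ish}. Twisted types and the crystals $B^{r,s}$ with $s>1$ are not considered here.

\section{Background}

\subsection{Root systems}

Let $\Phi$ be a finite irreducible root system, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ for $i\in I$. Let $\theta$ be the highest root, $\rho$ the half sum of the positive roots, and $w_\circ$ the longest element of the Weyl group $W$. Put $\alpha_0:=-\theta$ and $s_0:=s_\theta$. We call $j\in I\cup\{0\}$ an \emph{ascent} of $w\in W$ if $w^{-1}\alpha_j>0$. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise. Put $\chi(w,\beta):=[w\beta<0]$.

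For $\beta\in\Phi^+$, the \emph{quantum Bruhat graph} $\QBG$ has an edge $w\to ws_\beta$ with label $\beta$ if $\ell(ws_\beta)-\ell(w)$ equals $1$ or $1-2\ip{\rho}{\beta^\vee}$. The weight of this edge is $\chi(w,\beta)\beta^\vee$, and weights add along paths. Each simple root labels an edge at each vertex. We write $\xi\le\xi'$ if $\xi'-\xi$ is a sum of simple coroots. We use the following known facts.

\begin{enumerate}
\item[(Q1)] All shortest paths from $u$ to $v$ have the same weight $\wt(u\Rightarrow v)$, and every path from $u$ to $v$ has weight $\ge\wt(u\Rightarrow v)$ \cite{Pos}.
\item[(Q2)] Given a reflection order on $\Phi^+$, there is a unique path from $u$ to $v$ with strictly increasing labels. It is the lexicographically least shortest path \cite{BFP}.
\item[(Q3)] We have $\wt(w\Rightarrow ws_\beta)\le\chi(w,\beta)\beta^\vee$ for all $w\in W$ and $\beta\in\Phi^+$ \cite{MV,Sch}.
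\item[(Q4)] If $j$ is an ascent of $u$, then $u\to s_ju$ is an edge, and every $u$ is joined to $1$ by a path of such edges. If moreover $j$ is not an ascent of $v$, then some shortest path from $u$ to $v$ begins with $u\to s_ju$, and some shortest path ends with $s_jv\to v$ \cite{LNS1}.
\item[(Q5)] Let $\lambda$ be a dominant weight and $a\in\mathbb{Q}$. If all labels $\beta$ of some path from $u$ to $v$ satisfy $a\ip{\lambda}{\beta^\vee}\in\mathbb{Z}$, then the same holds for every shortest path from $u$ to $v$ \cite[Section 6]{LNS2}.
\end{enumerate}

Let $\nu$ be a dominant vector and $\Phi_\nu$ the set of roots orthogonal to it. A \emph{$\nu$-order} is a reflection order in which $\Phi_\nu^+$ comes last. To obtain one, take a generic strictly dominant $\zeta$, sort $\Phi^+\setminus\Phi_\nu$ by increasing values of
\begin{equation}\label{order}
\ip{\zeta}{\beta}/\ip{\nu}{\beta},
\end{equation}
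and append any reflection order of $\Phi_\nu^+$.

For $\mu\in W\nu$ put $W[\mu]:=\{w: w\nu=\mu\}$. This coset is strongly connected by edges labeled by simple roots in $\Phi_\nu$. Hence, by (Q1),
\[d(u\nu,v\nu):=\ip{\nu}{\wt(u\Rightarrow v)}\]
is well defined and satisfies the triangle inequality. It vanishes when its first argument is dominant. If $\ip{\mu}{\alpha_j^\vee}\ge0\ge\ip{\mu'}{\alpha_j^\vee}$, we can choose $u\in W[\mu]$ and $v\in W[\mu']$ as in (Q4), and we get
\begin{equation}\label{rec}
d(\mu,\mu')=d(s_j\mu,\mu')+\delta_{j0}\ip{\mu}{\alpha_0^\vee}=d(\mu,s_j\mu')-\delta_{j0}\ip{\mu'}{\alpha_0^\vee}.
\end{equation}
By (Q4), this recursion computes $d$ in any type.

Finally, fix $z$ with $0<\ip{z}{\gamma}<1$ for all $\gamma\in\Phi^+$, and put
\[\Delta(u,v):=u^{-1}z-v^{-1}z+\wt(u\Rightarrow v).\]
For all $w$ and all $\beta>0$ we have
\begin{equation}\label{step}
w^{-1}z-(ws_\beta)^{-1}z+\chi(w,\beta)\beta^\vee=\bigl(\ip{z}{w\beta}+\chi(w,\beta)\bigr)\beta^\vee\in\mathbb{R}_{>0}\,\beta^\vee.
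\end{equation}
So $\Delta(u,v)$ is a positive combination of the coroots of the labels of any shortest path from $u$ to $v$.

\subsection{Kirillov-Reshetikhin (KR) crystals}\label{KR}

Let $\p=(\lambda^1,\ldots,\lambda^r)$ be a sequence of nonzero dominant weights with sum $\lambda$. Consider the polygonal line from $0$ to $\lambda$ with sides $\lambda^1,\ldots,\lambda^r$. Subdivide it by rational points $0=\eta_0,\eta_1,\ldots,\eta_N=\lambda$. These must include the endpoints of the sides, and all points where a side meets a hyperplane $H_{\beta,m}:=\{x:\ip{x}{\beta^\vee}=m\}$, $m\in\mathbb{Z}$, transversally. Put
\[\nu_t:=\eta_t-\eta_{t-1},\qquad \Phi(\eta):=\{\beta\in\Phi:\ip{\eta}{\beta^\vee}\in\mathbb{Z}\}.\]

\begin{definition}\label{fillings}
The set $B(\p)$ of \emph{fillings} consists of the sequences $b=(\mu_1,\ldots,\mu_N)$, $\mu_t\in W\nu_t$, with the following property. Whenever $\eta_t$ is interior to a side, some path in $\QBG$ with labels in $\Phi(\eta_t)$ leads from $W[\mu_t]$ to $W[\mu_{t+1}]$.
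\end{definition}

We view $b$ as the piecewise linear path $\pi$ on $[0,N]$ with $\pi(t)=\mu_1+\cdots+\mu_t$, and put $\wt(b):=\pi(N)$. Littelmann's root operators \cite{Lit} act as follows. The function $h_j:=\ip{\pi}{\alpha_j^\vee}$ has integer local maxima, and $\varphi_j(b):=M:=\max h_j$. If $M>0$, then $f_j$ applies $s_j$ to the steps on which $h_j$ first climbs from $M-1$ to $M$. Thus $f_j^{\max}:=f_j^{\varphi_j(b)}$ reflects exactly the steps along which $h_j$ attains new maxima.

For $r=1$, fillings are quantum Lakshmibai-Seshadri paths traversed backwards. By \cite{NS} and \cite[Sections 2, 3, 6]{LNS2}, we have $B(\omega_k)\simeq B^{k,1}$, and $B(\p)=B(\lambda^1)\otimes\cdots\otimes B(\lambda^r)$ is a connected affine crystal that depends only on $\lambda$, up to isomorphism. Our tensor product convention is that of \cite{LL2,BLS}. The only filling of weight $u\lambda$ is $(u\nu_1,\ldots,u\nu_N)$, as one sees by pairing with $u\rho$. So if $\p'$ also has sum $\lambda$, there is a unique isomorphism
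\[R:B(\p)\to B(\p').\]
When $\p'$ is a permutation of $\p$, this is the \emph{combinatorial $R$-matrix}.

\subsection{The quantum alcove model}

We follow \cite{LL1,LL2}. A \emph{$\lambda$-chain} $\Gamma=(\beta_1,\ldots,\beta_L)$ records the walls $H_{\beta_i,-l_i}$, $\beta_i>0$, crossed by a reduced alcove path from the fundamental alcove $A_\circ$ to $A_\circ-\lambda$. Let $\widehat r_i$ be the reflection in the $i$-th wall. The set $\A(u,\Gamma)$ consists of the subsets $J=\{j_1<\cdots<j_s\}$ such that $\beta_{j_1},\ldots,\beta_{j_s}$ are the labels of a path in $\QBG$ starting at $u$. The model is $\A(\Gamma):=\A(1,\Gamma)$.

For $J\in\A(\Gamma)$, let $g_i$ be the product, from left to right, of the $\widehat r_a$ with $a\in J$ and $a<i$. Let $\gamma_i$ be the image of $\beta_i$ under the linear part of $g_i$. Put
\[\wt(J):=-g_\infty(-\lambda),\qquad \hgt(J):=\sum_{i\in J,\ \gamma_i<0}\bigl(\ip{\lambda}{\beta_i^\vee}-l_i\bigr).\]
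Let $I_j:=\{i:\gamma_i=\pm\alpha_j\}\cup\{\infty\}$. A finite $i\in I_j$ has \emph{level} $a$ if $g_i(H_{\beta_i,-l_i})=H_{\alpha_j,-a}$, and $\infty$ has level $\ip{\wt(J)}{\alpha_j^\vee}$. Let $M$ be the largest level and $m$ the first index of that level. If $M\le\delta_{j0}$, then $f_j(J):=\mathbf{0}$. Otherwise $m\in J\cup\{\infty\}$, and $m$ has a predecessor $m'$ in $I_j$, which has level $M-1$ and satisfies $m'\notin J$ and $\gamma_{m'}=\alpha_j$. In this case $f_j(J):=(J\setminus\{m\})\cup\{m'\}$, which lies in $\A(\Gamma)$.

Two reduced alcove paths with the same endpoints are connected by braid moves, each of which reverses a segment of the chain. The associated \emph{quantum Yang-Baxter move} replaces the part of the path in $\QBG$ labeled in this segment by the unique path with the same endpoints labeled in the reversed segment.

\begin{theorem}[{\cite[Section 3]{LL2}}]\label{LLthm}
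A quantum Yang-Baxter move is a bijection $\A(\Gamma)\to\A(\Gamma')$ that preserves weight and height and commutes with the operators $f_j$.
\end{theorem}

\section{The bijection in arbitrary type}\label{uniform}

\subsection{The filling map}

Keep the notation of Section~\ref{KR}. For each $t$ choose a $\nu_t$-order, and let the \emph{block} $\Gamma_t$ list the positive roots in $\Phi(\eta_{t-1})\setminus\Phi_{\nu_t}$ in this order. Put $\Gamma(\p):=\Gamma_1\cdots\Gamma_N$.

This is a $\lambda$-chain. Indeed, for small $\epsilon>0$ the alcoves containing $\eta_{t-1}-\epsilon\rho$ and $\eta_t-\epsilon\rho$ both have $\eta_{t-1}$ in their closure. They are separated exactly by the hyperplanes through $\eta_{t-1}$ orthogonal to the roots of $\Gamma_t$. As an initial section of a reflection order of $\Phi(\eta_{t-1})$, the block $\Gamma_t$ describes a minimal gallery between them. No hyperplane is crossed twice, and it remains to apply $x\mapsto-x$. We also see that
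\begin{equation}\label{li}
l_i=\ip{\eta_{t-1}}{\beta_i^\vee}\quad\text{for the positions $i$ in $\Gamma_t$.}
\end{equation}

\begin{definition}
For $J\in\A(u,\Gamma(\p))$, let $w_0:=u$, and let $w_t$ be the vertex reached by the path of $J$ at the end of $\Gamma_t$. The \emph{filling map} is $\fil(J):=(w_1\nu_1,\ldots,w_N\nu_N)\in B(\p)$.
\end{definition}

\begin{proposition}\label{morphism}
Let $J\in\A(\Gamma(\p))$ and $b=\fil(J)$. Then $\wt(J)=\wt(b)$. We have $f_j(J)\ne\mathbf{0}$ if and only if $\varphi_j(b)>\delta_{j0}$, and in this case $\fil(f_j(J))=f_j(b)$.
\end{proposition}

\begin{proof}
Read $\Gamma_1$, then the first step of $\pi$, then $\Gamma_2$, and so on, keeping track of the current vertex $w$. By \eqref{li}, each $\widehat r_i$ in block $t$ fixes $-\eta_{t-1}$. Induction gives $g_i(-\eta_{t-1})=-\pi(t-1)$ for $i$ in block $t$, and $\wt(J)=\wt(b)$. So the level of an index in $I_j$ is the current value of $h_j$.

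While $j$ is an ascent of $w$, the function $h_j$ cannot decrease. By (Q4), an edge along which $j$ stops being an ascent has the form $w\to s_jw$, so its position is in $I_j$. We conclude:
\begin{quote}
$(*)$ If $j$ is an ascent of $w$ at some moment, then $h_j$ increases weakly from that moment until the next index in $I_j$.
\end{quote}
When $h_j$ reaches a positive value for the first time, $j$ is an ascent of $w$. By $(*)$, the largest level $M$ equals $\varphi_j(b)$ as soon as one of them is positive. This proves the criterion for $f_j(J)\neq\mathbf{0}$.

Let $M>\delta_{j0}$. Before $m'$ we have $h_j\le M-1$, since otherwise $(*)$ would give an index of level $M$ before $m$. As $\gamma_{m'}=\alpha_j$ and $m'\notin J$, property $(*)$ shows that $h_j$ increases weakly from $M-1$ to $M$ between $m'$ and $m$. Replacing $m$ by $m'$ multiplies $w$ on the left by $s_j$ between these two positions, and changes nothing else. This is the action of $f_j$ on $b$.
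\end{proof}

\subsection{The inverse map}

The first lemma is known \cite{LNS1,LNS2}; we include a short proof.

\begin{lemma}\label{lift}
Fix a $\nu$-order, $u\in W$ and $\mu\in W\nu$. There is a unique increasing path $P(u,\mu)$ from $u$ to $W[\mu]$ with no label in $\Phi_\nu$. For every $y\in W[\mu]$, the increasing path from $u$ to $y$ is $P(u,\mu)$ followed by edges with labels in $\Phi_\nu$.
\end{lemma}

\begin{proof}
Take the increasing path from $u$ to some element of $W[\mu]$ and delete its final edges with labels in $\Phi_\nu$. We get a path $P$ of the required kind, ending at some $v$. For $y\in W[\mu]$ we have $\ip{\nu}{\Delta(v,y)}=0$. By \eqref{step}, the increasing path from $v$ to $y$ has all its labels in $\Phi_\nu$. Appending it to $P$ gives the increasing path from $u$ to $y$. Uniqueness now follows from (Q2).
\end{proof}

Denote the end of $P(u,\mu)$ by $\lift(u,\mu)$. It is the element of $W[\mu]$ nearest to $u$, so it does not depend on the $\nu$-order. For $\beta\in\Phi^+\setminus\Phi_\nu$, (Q3) and the triangle inequality give
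\begin{equation}\label{tight}
d(w\nu,\mu)\le\chi(w,\beta)\ip{\nu}{\beta^\vee}+d(ws_\beta\nu,\mu).
\end{equation}
We call $\beta$ \emph{tight} for $(w,\mu)$ if equality holds. We do not require $w\to ws_\beta$ to be an edge.

\begin{lemma}\label{first}
If $P(w,\mu)$ is empty, then no root is tight for $(w,\mu)$. Otherwise its first label is the least tight root.
\end{lemma}

\begin{proof}
The first label is tight because $P(w,\mu)$ is a shortest path. Now let $\beta$ be any tight root. We show that $P(w,\mu)$ has a first label and that this label is $\le\beta$.

Put $\xi:=\chi(w,\beta)\beta^\vee-\wt(w\Rightarrow ws_\beta)$, so that $\xi\ge0$ by (Q3). Equality in \eqref{tight} forces $\ip{\nu}{\xi}=0$, so $\xi$ is a sum of coroots of roots in $\Phi_\nu^+$. By \eqref{step}, $\Delta(w,ws_\beta)+\xi$ is a positive multiple of $\beta^\vee$. The initial section $\{\gamma\le\beta\}$ is an inversion set, so a linear hyperplane separates it from the other positive roots, which include $\Phi_\nu^+$. Hence the increasing path from $w$ to $ws_\beta$ has a label $\le\beta$, and so its first label is $\le\beta$.

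Continue this path by a shortest path to an element of $W[\mu]$. We obtain a path $Q$ from $w$ to $W[\mu]$ with first label $\le\beta$ and $\ip{\nu}{\wt(Q)}=d(w\nu,\mu)$. Among all such paths, choose $Q$ of least length, and then lexicographically least.

Suppose that two consecutive labels of $Q$ both equal $\gamma$. The two edges form a cycle of weight $\gamma^\vee$. Removing it cannot lower $\ip{\nu}{\wt(Q)}$, so $\gamma\in\Phi_\nu$. Thus the cycle does not contain the first edge, and its removal contradicts the choice of $Q$.

Suppose that two consecutive labels decrease. The two edges join distinct elements whose lengths have the same parity, so they form a shortest path. By (Q1) and (Q2) we can replace them by a lexicographically smaller path of the same length and weight, which is again a contradiction.

So $Q$ is increasing. Its first label is not in $\Phi_\nu$, so by Lemma~\ref{lift} it is the first label of $P(w,\mu)$.
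\end{proof}

The sorting of $Q$ in this proof follows the method of \cite{BFP,Pos}. The next algorithm takes $u\in W$ and $b=(\mu_1,\ldots,\mu_N)\in B(\p)$ as input.

\begin{algorithm}\label{greedy} (``greedy'')
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\>let $w:=u$, $J:=\emptyset$;\\
\>for $t$ from $1$ to $N$ do\\
\>\>for each position $i$ of $\Gamma_t$, in order, do\\
\>\>\>if $\beta_i$ is tight for $(w,\mu_t)$ then let $J:=J\cup\{i\}$, $w:=ws_{\beta_i}$;\\
\>return $J$.
\end{tabbing}
\end{algorithm}

\begin{theorem}\label{inverse}
For every $\p$ and $u$, the map $\fil:\A(u,\Gamma(\p))\to B(\p)$ is a bijection, with inverse given by Algorithm~\ref{greedy}, and $w_t=\lift(w_{t-1},\mu_t)$ for all $t$. For $u=1$ it is an isomorphism of crystal graphs, once the last arrow of each $0$-string of $B(\p)$ is removed.
\end{theorem}

\begin{proof}
If $\fil(J)=b$, then by Lemma~\ref{lift} the part of the path of $J$ in block $t$ is $P(w_{t-1},\mu_t)$. This gives injectivity and the formula for $w_t$.

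Given $b$, define $w_t$ by this formula. For surjectivity we need the labels of $P(w_{t-1},\mu_t)$ to lie in $\Phi(\eta_{t-1})$. This is clear if $\eta_{t-1}$ is an endpoint of a side, since it is then a weight. Otherwise, extend the path of Definition~\ref{fillings} at both ends by edges with labels in $\Phi_{\nu_t}\subset\Phi(\eta_{t-1})$, so that it runs from $w_{t-1}$ to $w_t$, and apply (Q5).

If $w$ is a vertex of $P(w_{t-1},\mu_t)$, then the rest of this path is $P(w,\mu_t)$. By Lemma~\ref{first} and induction, the algorithm selects exactly the labels of $P(w_{t-1},\mu_t)$ in block $t$. The last assertion is Proposition~\ref{morphism}.
\end{proof}

From now on, the vertices $w_t$ attached to a filling $b$ are computed with $u=1$, unless stated otherwise. We write $\kappa(b):=w_N$.

\subsection{The combinatorial $R$-matrix and the energy function}

\begin{theorem}\label{YB}
Let $\p$ and $\p'$ have the same sum $\lambda$, and let $Y:\A(\Gamma(\p))\to\A(\Gamma(\p'))$ be any composition of quantum Yang-Baxter moves. Then $\fil\circ Y=R\circ\fil$. In particular $\kappa(R(b))=\kappa(b)$, and the bijection between the models of any two $\lambda$-chains does not depend on the sequence of moves.
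\end{theorem}

\begin{proof}
We recover the missing $0$-arrows by adding a factor on the left. Apply the same moves to $\Gamma(2\rho)\Gamma(\p)$. Through Theorem~\ref{inverse} they give a bijection
\[\widehat Y:B(2\rho)\otimes B(\p)\to B(2\rho)\otimes B(\p'),\qquad c\otimes b\mapsto c\otimes Y_{\kappa(c)}(b).\]
It has this form because the moves only involve the part of the path after $\kappa(c)$, which is determined by $\kappa(c)$ and $b$. Since $2\rho$ is regular, $\kappa(c)$ is read off the last step of $c$. We have $Y_1\circ\fil=\fil\circ Y$, and we show that $Y_u=R$ for all $u\in W$. By Theorems~\ref{LLthm} and~\ref{inverse}, $\widehat Y$ preserves weights and $\max(\varphi_j-\delta_{j0},0)$, and it commutes with $f_j$ where $\varphi_j\ge2$.

Let $j$ be an ascent of $u$, and let $c$ be the straight path of weight $2u\rho$. Its function $h_j$ is increasing, and $\varphi_j(c)\ge2$. Also $\kappa(c)=u$ and $\kappa(f_jc)=s_ju$. For every filling $b$ we have $\varphi_j(c\otimes b)=\varphi_j(c)+\varphi_j(b)$, and
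\[f_j(c\otimes b)=\begin{cases}c\otimes f_jb&\text{if }\varphi_j(b)>0,\\ f_jc\otimes b&\text{if }\varphi_j(b)=0.\end{cases}\]
Hence $Y_u$ preserves $\varphi_j$ and commutes with $f_j$, and $Y_{s_ju}(b)=Y_u(b)$ when $\varphi_j(b)=0$. For any $b$, with $a=\varphi_j(b)$, this gives
\[f_j^a\,Y_u(b)=Y_{s_ju}(f_j^ab).\]
Call $(u,b)\mapsto(s_ju,f_j^{\max}b)$, for $j$ an ascent of $u$, a \emph{reduction}. Since $f_j$ is injective, the equality $Y_u(b)=R(b)$ holds for a pair if it holds after a reduction. It also holds when $b=(u\nu_1,\ldots,u\nu_N)$, by the uniqueness of the filling of weight $u\lambda$. It remains to reach such a pair by reductions.

Suppose that $\mu_s=u\nu_s$ for all $s<t$. Then $h_j$ increases weakly along the first $t-1$ steps, for every ascent $j$ of $u$. So a reduction preserves this hypothesis. If $\ip{\mu_t}{\alpha_j^\vee}\ge0$, it replaces $\mu_t$ by $s_j\mu_t$, and $u^{-1}\mu_t$ is unchanged. If $\ip{\mu_t}{\alpha_j^\vee}<0$, it fixes $\mu_t$, and $\ip{\rho}{u^{-1}\mu_t}$ increases strictly.

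Assume that $u^{-1}\mu_t\ne\nu_t$. By (Q4), we can bring $u$ to $1$ by reductions. If none of them is of the second kind, we arrive at $u=1$ with $\mu_t$ not dominant, and then some $j\in I$ gives a reduction of the second kind. Thus $\ip{\rho}{u^{-1}\mu_t}$ can be increased until $\mu_t=u\nu_t$. Induction on $t$ proves that $Y_u=R$.

The moves preserve the end of the path, whence $\kappa(R(b))=\kappa(b)$. The last assertion follows because any $\lambda$-chain is connected to $\Gamma(\p)$ by moves.
\end{proof}

Let $D$ be the (tail) energy function on a tensor product $B(\p)$ of crystals $B^{k,1}$, as in \cite{LL2}, normalized to vanish on the element of weight $\lambda$. The lex $\lambda$-chain is a chain $\Gamma(\lambda)$ for the one-term sequence $(\lambda)$. For $J$ in its model, and $R:B(\lambda)\to B(\p)$, it is proved in \cite{LNS2} that
\begin{equation}\label{lex}
-D(R(\fil(J)))=\hgt(J),\qquad P_\lambda(X;q,0)=\sum_Jq^{\hgt(J)}X^{\wt(J)},
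\end{equation}
where $P_\lambda$ is the Macdonald polynomial.

\begin{corollary}\label{energy}
For any order of the factors and any $b\in B(\p)$,
\[-D(b)=\sum_{t=1}^N\ip{\lambda-\eta_{t-1}}{\wt(w_{t-1}\Rightarrow w_t)}=\sum_{1\le t\le s\le N}d(w_{t-1}\nu_s,w_t\nu_s).\]
\end{corollary}

\begin{proof}
Theorems~\ref{LLthm} and~\ref{YB}, together with \eqref{lex}, give $-D(b)=\hgt(\fil^{-1}(b))$. Now use \eqref{li} and the fact that each block contributes a shortest path.
\end{proof}

\section{The bijection in types $B_n$, $C_n$ and $D_n$}

\subsection{Columns and flows}

We use the standard coordinates, with $\ve_{\ov\imath}:=-\ve_i$, and the alphabet $1<\cdots<n<\ov n<\cdots<\ov1$. Elements of $W$ are signed permutations, written as $w(1)\ldots w(n)$. The symbols $(i,j)$ and $(i,\ov\jmath)$ denote the roots $\ve_i-\ve_j$ and $\ve_i+\ve_j$, and $(i,\ov\imath)$ denotes the positive root proportional to $\ve_i$. A \emph{column} is a set $A$ of letters with distinct absolute values. We identify it with the vector $\sum_{x\in A}\ve_x$, whose coordinates are denoted $A_i$.

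The \emph{spin nodes} are $n$ in type $B_n$, and $n-1,n$ in type $D_n$. For a spin node $k$, put $\sigma(k):=2\omega_k$. This is the column $\{1,\ldots,n\}$ or $\{1,\ldots,n-1,\ov n\}$, and we do not subdivide a side $\omega_k$. For any other node, put $\sigma(k):=\omega_k=\{1,\ldots,k\}$, and cut a side $\omega_k$ at its midpoint.

Let $\p$ be any sequence of fundamental weights. Then $\sigma_t:=2\nu_t$ is a dominant column, and we write a filling as a sequence of columns $C_t:=2\mu_t$. A spin factor contributes one column and any other factor contributes two. The pairs that occur are the split KN columns, extended to full height in types $B$ and $D$; see \cite{Len,LS,BLS,Ish}. We use this one-column statement only as a dictionary. Under it, $\fil$ becomes the map ``sfill'' of \cite{LS}.

Identify $\ov\imath$ with $2n+1-i$ and place the letters clockwise on a circle. \emph{Gap} $g\in\mathbb{Z}/2n\mathbb{Z}$ lies between the letters $g$ and $g+1$. For $1\le c<n$, the gaps $\pm c$ cut the circle in two. The side containing gap $0$ has the letters with $|x|\le c$, and the side containing gap $n$ has those with $|x|>c$. The \emph{forks} are gap $0$ in type $B_n$, and gaps $0$ and $n$ in type $D_n$. Type $C_n$ has no fork.

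\begin{definition}
Let $A,B$ be columns of height $k$ in the same $W$-orbit. A \emph{flow} from $A$ to $B$ is a function $F:\mathbb{Z}/2n\mathbb{Z}\to\mathbb{Z}$ with
\[F(x)-F(x-1)=[x\in A]-[x\in B]\quad\text{for all letters }x.\]
For $k<n$, we call $F$ \emph{blocked} if there are a fork $e$ and a cut $1\le c<n$ such that:
\begin{enumerate}
\item $F(c)=F(-c)=0$;
\item every absolute value on the side of $e$ occurs in both $A$ and $B$;
\item $F(e)$ is odd.
\end{enumerate}
For $k=n$, we call $F$ blocked if the type is $B_n$ or $D_n$ and $F(0)$ is odd. A flow is \emph{feasible} if it is nonnegative and not blocked.
\end{definition}

Any two flows from $A$ to $B$ differ by a constant. The least feasible flow is the one with minimum $0$, unless that one is blocked, in which case we add $1$. In type $D_n$ with $k=n$ we have $F(0)\equiv F(n)\pmod 2$, because $A$ and $B$ lie in the same orbit.

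\begin{theorem}\label{flow}
If $F$ is the least feasible flow from $A$ to $B$, then $d(A,B)=F(0)$.
\end{theorem}

\begin{proof}
The main point is the following claim.
\begin{quote}
Let $\ip{A}{\alpha_j^\vee}>0\ge\ip{B}{\alpha_j^\vee}$, and let $G$ be the flow from $A$ to $s_jA$ with $G(0)=\delta_{j0}\ip{A}{\alpha_0^\vee}$. A flow $F$ from $A$ to $B$ is feasible if and only if the flow $F':=F-G$ from $s_jA$ to $B$ is feasible.
\end{quote}
In type $D_n$, the half-turn $x\mapsto x+n$ preserves feasibility, exchanges the forks, and sends $\alpha_j$ to $\alpha_{n-j}$. So arguments about forks need only be given for gap $0$.

\emph{Case 1: $1\le j<n$.} Here $A_j>A_{j+1}$ and $B_j\le B_{j+1}$. The flow $G$ equals $1$ at the gaps $x\in A\cap\{j,\ov{j+1}\}$ and $0$ elsewhere. For such a letter $x$ we have $x+1\notin A$, and $x\in B$ implies $x+1\in B$. So $F(x)=F(x-1)+1$ or $F(x)=F(x+1)+1$. Hence $F\ge0$ if and only if $F'\ge0$, and we assume that both hold.

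The two flows agree at the forks, which settles the case $k=n$. Let $k<n$. A cut $c\ne j$ blocks $F$ if and only if it blocks $F'$, since $j$ and $j+1$ lie on the same side of it. The cut $j$ does not block $F$, since $F\ge G$. So it suffices to show that if the cut $j$ blocks $F'$ at gap $0$, then another cut does too. In this situation $(s_jA)_j=A_{j+1}$ is nonzero, hence equal to $-1$, and $B_j\ne0$.
\begin{itemize}
\item If $B_j=-1$, then $F'(\pm(j-1))=0$. As $F'(0)$ is odd, $j>1$, and the cut $j-1$ blocks $F'$.
\item If $B_j=1$, then $j+1\in B$, and $F'(j+1)\ge0$ forces $j+1\in s_jA$. So $F'(\pm(j+1))=0$ and $j+1\le k<n$. The cut $j+1$ blocks $F'$.
\end{itemize}

\emph{Case 2: $j\in\{0,n\}$ is not a fork.} The letter preceding gap $j$ lies in $A\setminus B$, so $F(j)=F(j-1)+1$. The flow $G$ is the indicator function of gap $j$, and the value there plays no role in blocking. The claim follows.

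\emph{Case 3: $j=0$ is a fork.} Let $\tau$ exchange the letters $1$ and $\ov1$, so that $\tau\alpha_0=\alpha_1$. Let $F^\tau$ be the flow from $\tau A$ to $\tau B$ that agrees with $F$ away from gap $0$. For any flow,
\[F^\tau(0)=F(0)+A_1-B_1=F(-1)+[1\in A]-[1\in B]=F(1)-[\ov1\in A]+[\ov1\in B].\]
Blocking at gap $0$ requires $A_1,B_1\ne0$, so $F$ is blocked if and only if $F^\tau$ is. If $F\ge0$ and $F^\tau(0)<0$, then $F(\pm1)=0$, $\ov1\in A$, $1\in B$ and $F(0)=1$, so $F$ is blocked. Thus the involution $F\mapsto F^\tau$ preserves feasibility. Since $G^\tau(0)=0$, we are reduced to Case 1 with $j=1$. This proves the claim.

Let $d'(A,B)$ be the least value of $F(0)$ over feasible flows. By the claim, $d'$ satisfies the first identity in \eqref{rec}. The map $F(g)\mapsto F(-g)$ shows that $d'(A,B)=d'(-B,-A)$, so $d'$ satisfies the second one as well. Suppose that $\ip{A}{\alpha_j^\vee}>0$, and choose $B^-\in\{B,s_jB\}$ with $\ip{B^-}{\alpha_j^\vee}\le0$. Then $d-d'$ has the same value at $(A,B)$, $(A,B^-)$ and $(s_jA,B^-)$. By (Q4), we may therefore assume that $A$ is dominant, so that $d(A,B)=0$.

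In this case, the flow with $F(0)=0$ is $F(x)=\#\{a\in A:a\le x\}-\#\{a\in B:a\le x\}$, which is nonnegative. It is not blocked, because $F(0)$ is even, and because $A_n=0$ when $k<n$. So $d'(A,B)=0$.
\end{proof}

\subsection{The inverse map}

By Theorem~\ref{flow}, equality holds in \eqref{tight} exactly when the flow $F-G$ below is feasible. So Theorem~\ref{inverse} takes the following form.

\begin{corollary}\label{greedyflow}
For any tensor product of crystals $B^{k,1}$ of type $B_n$, $C_n$ or $D_n$, the inverse of the filling map is computed as follows, starting from $w=1$.

On entering $\Gamma_t$, let $F$ be the least feasible flow from $w\sigma_t$ to $C_t$. For each $\beta$ in $\Gamma_t$, let $G$ be the flow from $w\sigma_t$ to $ws_\beta\sigma_t$ with $G(0)=\chi(w,\beta)\ip{\sigma_t}{\beta^\vee}$. If $F-G$ is feasible, select $\beta$ and replace $(w,F)$ by $(ws_\beta,F-G)$.
\end{corollary}

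\begin{example}
We redo an example of \cite{LS} in type $B_3$. Take $w=\ov3\,\ov2\,1$, the column $\{1,3\}$, and the block
\[(2,3),\ (2,\ov2),\ (2,\ov3),\ (2,\ov1),\ (1,3),\ (1,\ov1),\ (1,\ov3).\]
The word $F(0)\ldots F(5)$ evolves as
\[211012\xrightarrow{(2,3)}111011\xrightarrow{(2,\ov3)}101011\xrightarrow{(2,\ov1)}100001\xrightarrow{(1,\ov3)}000000,\]
and we end at $w=132$. The roots $(2,\ov2)$ and $(1,\ov1)$ would create negative values. The root $(1,3)$ would give the blocked flow $100000$.
\end{example}

\subsection{The charge}

For letters $x,y$, let $\arc(x,y)$ be the indicator function of the gaps crossed in moving clockwise from $x$ to $y$, with $\arc(x,x)=0$. Its value at gap $0$ is $[x>y]$.

Let $u\in W$, and let $C$ be a column in the orbit of the dominant column $\sigma=\{i_1<\cdots<i_k\}$. We call the $i_j$ the \emph{rows} of $C$. Thus $i_j=j$, except that $i_n$ may be $\ov n$ in type $D_n$. The next algorithm is a version of the reordering in \cite{Len,LS}. In it, $F+\arc(u(i_j),x)$ is regarded as a flow from $\{u(i_1),\ldots,u(i_j)\}$ to $\{x_1,\ldots,x_{j-1},x\}$.

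\begin{algorithm}\label{ord} (``ord'')
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\>let $F:=0$;\\
\>for $j$ from $1$ to $k$ do\\
\>\>let $x_j$ be the first $x\in C\setminus\{x_1,\ldots,x_{j-1}\}$, clockwise from $u(i_j)$ inclusive,\\
\>\>\>such that $j=k$ or $F+\arc(u(i_j),x)$ is not blocked;\\
\>\>let $F:=F+\arc(u(i_j),x_j)$;\\
\>return $(x_1,\ldots,x_k)$ and the \emph{defect} $\partial:=[F\text{ is blocked}]$.
\end{tabbing}
\end{algorithm}

\begin{proposition}\label{ordprop}
Algorithm~\ref{ord} is well defined. For $v=\lift(u,C)$ and $1\le j\le k$, we have
\[v(i_j)=x_j,\qquad \ip{\ve_{i_j}}{\wt(u\Rightarrow v)}=[u(i_j)>x_j]+[j=k]\,\partial.\]
\end{proposition}

\begin{proof}
The columns $\sigma^j:=\{i_1,\ldots,i_j\}$ are dominant. Let $F_j$ be the least feasible flow from $u\sigma^j$ to $v\sigma^j$, and let $F_0:=0$. By Theorem~\ref{flow}, $F_j(0)=\ip{\sigma^j}{\wt(u\Rightarrow v)}$. There are integers $c_j$ with
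\begin{equation}\label{cj}
F_j=F_{j-1}+\arc(u(i_j),v(i_j))+c_j.
\end{equation}

For a flow $F$ from $A$ to $B$, put
\[\|F\|:=\sum_gF(g)=2nF(0)+\sum_{x\in B}x-\sum_{x\in A}x.\]
Define $\Delta$ using $z=\frac1{2n}(n-\frac12,\ldots,\frac32,\frac12)$. Then $2n\ip{z}{\ve_x}=n+\frac12-x$ for every letter $x$. So for every $y\in W$, the least feasible flow $F$ from $u\sigma^j$ to $y\sigma^j$ satisfies
\begin{equation}\label{mass}
\|F\|=2n\ip{\sigma^j}{\Delta(u,y)}.
\end{equation}
Each label $\beta$ of $P(u,C)$ has $\ip{\sigma}{\beta}>0$, and hence $\ip{\ve_i}{\beta}\ge0$ for all $i\in\sigma$. By \eqref{step} and \eqref{mass}, $\|F_j\|\ge\|F_{j-1}\|$. An arc has length less than $2n$, so $c_j\ge0$.

Call $x\in C\setminus v\sigma^{j-1}$ \emph{allowed} at step $j$ if $F_{j-1}+\arc(u(i_j),x)$ is not blocked. Suppose that $x$ is allowed. Permuting rows, we find $y\in W[C]$ with $y\sigma^j=v\sigma^{j-1}\cup\{x\}$. Lemma~\ref{lift} gives $\Delta(u,y)=\Delta(u,v)+\Delta(v,y)$, and \eqref{step} gives $\ip{\sigma^j}{\Delta(v,y)}\ge0$. By \eqref{mass},
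\[\|F_j\|\le2n\ip{\sigma^j}{\Delta(u,y)}\le\|F_{j-1}\|+\|\arc(u(i_j),x)\|.\]
Comparing with \eqref{cj}, we find that $c_j=0$. So $v(i_j)$ is allowed, and it is the first allowed letter clockwise from $u(i_j)$.

We next show that for $j<k$ at most one letter is not allowed. Suppose that $F_{j-1}+\arc(u(i_j),x)$ is blocked at the fork $e$ by the cut $c$. Both summands vanish at $\pm c$, so the arc stays on one side of the cut. This is the side of $e$, since otherwise $F_{j-1}$ would be blocked. There are two possibilities.
\begin{itemize}
\item If $e=0$, then $|x|$ is the least absolute value missing from $v\sigma^{j-1}$, and all absolute values $\le|u(i_j)|$ occur in $u\sigma^j$.
\item If $e=n$, then $|x|$ is the greatest absolute value missing from $v\sigma^{j-1}$, and all absolute values $\ge|u(i_j)|$ occur in $u\sigma^j$.
\end{itemize}
The two conditions on $u\sigma^j$ exclude each other because $j<n$, and $|x|$ determines $x\in C$. This proves the assertion. For $j<k$ there are at least two candidates, so one of them is allowed. By induction, the algorithm finds $x_j=v(i_j)$ and $F=F_j$ for $j<k$.

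For $j=k$, the only candidate is $v(i_k)$. If it is allowed, then $c_k=0$. If not, then $c_k\ne0$; since adding $1$ to a blocked nonnegative flow makes it feasible, $c_k=1$. So $c_k=\partial$, and we conclude by evaluating \eqref{cj} at gap $0$.
\end{proof}

Now let $b=C_1\ldots C_N$ have weakly decreasing column heights, so that spin factors come first. Starting from $w_0=1$, apply Algorithm~\ref{ord} to $(w_{t-1},C_t)$ for $t=1,\ldots,N$. By Proposition~\ref{ordprop}, this puts the entry $w_t(i)$ in row $i$ of $C_t$, and gives a defect $\partial_t$. Each step only needs the previous reordered column, with the rule $w(\ov n)=\ov{w(n)}$.

\begin{definition}
A \emph{descent} is a pair $(t,i)$ with $i\in\sigma_t$ and $w_{t-1}(i)>w_t(i)$. Put $\arm(t,i):=\sum_{s\ge t}\ip{\sigma_s}{\ve_i}$, and
\[\charge(b):=\frac12\sum_{\text{descents }(t,i)}\arm(t,i)+\frac12\sum_{t=1}^N\partial_t\,\arm(t,\max\sigma_t).\]
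\end{definition}

Unless both spin nodes of type $D_n$ occur, $\arm(t,i)$ is simply the number of boxes of row $i$ in the columns $C_t,\ldots,C_N$. In type $C_n$ nothing is blocked, and we recover the statistic of \cite{Len,LSchi}.

\begin{theorem}\label{chargethm}
In types $B_n$, $C_n$ and $D_n$, for weakly decreasing column heights, we have $D(b)=-\charge(b)$. Hence, for every dominant weight $\lambda$,
\[P_\lambda(X;q,0)=\sum_{b\in B(\p)}q^{\charge(b)}X^{\wt(b)}.\]
\end{theorem}

\begin{proof}
As the heights decrease weakly, $\lambda-\eta_{t-1}=\frac12\sum_{i\in\sigma_t}\arm(t,i)\,\ve_i$. Substitute this in Corollary~\ref{energy} and use Proposition~\ref{ordprop}. The second formula follows from \eqref{lex}.
\end{proof}

For other orders of the factors, the energy is given explicitly by Corollary~\ref{energy}, Theorem~\ref{flow} and Corollary~\ref{greedyflow}.

\begin{example}
In $B^{1,1}\otimes B^{1,1}$ of type $D_4$, the element $4\otimes\ov4$ is the filling $4\,4\,\ov4\,\ov4$. It has no descent, but $\partial_3=1$, so its charge is $1$. The element $\ov1\otimes1$ has both a descent and a defect at $t=3$, so its charge is $2$.
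\end{example}

\subsection{The combinatorial $R$-matrix}

For $b=(C_1,\ldots,C_N)$, put $b^\vee:=(-C_N,\ldots,-C_1)$. This is Littelmann's dual path, and $b\mapsto b^\vee$ reverses all crystal arrows \cite{Lit}. By connectedness, it maps $B(\lambda^1,\ldots,\lambda^r)$ onto $B(-w_\circ\lambda^r,\ldots,-w_\circ\lambda^1)$. By the uniqueness of $R$, we have $R(b^\vee)=R(b)^\vee$.

If $l$ is not a spin node, the second block of a side $\omega_l$ consists of the roots $(j,\ov\imath)$ with $i\le j\le l$, where $i=j$ occurs only in type $B_n$. List them by decreasing $j$, and then by decreasing $i$, and call this list $\Theta(l)$. It comes from an $\omega_l$-order: in \eqref{order}, take $\zeta=\sum_i(K^{n+1}-K^i)\ve_i$ with $K$ large. For $k<l$, the list $\Theta(k)$ is a final segment of $\Theta(l)$.

\begin{theorem}\label{Rthm}
Let $b=(C_1,\ldots,C_N)\in B^{k,1}\otimes B^{l,1}$, so that $2\le N\le4$, and write $R(b)=(C_1',\ldots,C_N')$. Then
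\[C_1'=\kappa(b^\vee)\,w_\circ\,\sigma(l),\qquad C_N'=\kappa(b)\,\sigma(k),\qquad \sum_tC_t'=\sum_tC_t.\]
If $N=4$ and $k<l$, run the greedy algorithm on $b$ with last block $\Theta(l)$, and let $y$ be the value of $w$ just before the final segment $\Theta(k)$. Then $C_3'=y\,\sigma(k)$.
\end{theorem}

These formulas determine $R(b)$ if one of the nodes is a spin node, or if $k<l$. In the remaining cases, $R$ is the identity for $k=l$, and $R(b)=R(b^\vee)^\vee$ for $k>l$. Thus two runs of Corollary~\ref{greedyflow}, on $b$ and on $b^\vee$, always suffice.

\begin{proof}
The last column of $R(b)$ is $\kappa(R(b))\sigma(k)$, and $\kappa(R(b))=\kappa(b)$ by Theorem~\ref{YB}. The same argument for $b^\vee$ gives $-C_1'=\kappa(b^\vee)(-w_\circ\sigma(l))$. The third identity says that $R$ preserves weights.

If $N=4$ and $k<l$, then the chains $\Gamma(\omega_k,\omega_l)$ and $\Gamma(\omega_l,\omega_k)$ both end with $\Theta(k)$. Removing this segment leaves two reduced alcove paths with the same endpoints. So the chains are connected by braid moves that do not involve it. The corresponding quantum Yang-Baxter moves keep the vertex $y$, and they realize $R$ by Theorem~\ref{YB}. In the second chain $\Theta(k)$ is the whole fourth block, so $y$ is the vertex $w_3$ of $R(b)$.
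\end{proof}

\begin{example}
In type $B_3$, take $b=1\otimes\emptyset\in B^{1,1}\otimes B^{2,1}$, that is, $b=(\{1\},\{1\},\{\ov2,\ov1\},\{1,2\})$. We find $y=\kappa(b)=123$ and $\kappa(b^\vee)=\ov1\,2\,3$. Hence
\[R(b)=(\{1,\ov2\},\{2,\ov1\},\{1\},\{1\}),\]
which is the KN column with entries $2,\ov2$ tensored with the letter $1$.
\end{example}

\end{document}
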